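\documentclass[12pt,showkeys,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\begin{document}

\title{Optimal Deterministic and Probabilistic Dense Coding Using a Non-symmetric Quantum Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dense coding with an arbitrary pure state of Schmidt rank $q$ when the sender transmits a system of dimension $p\ge180q$ and has no classical side channel. Let $\lambda_1$ be the largest squared Schmidt coefficient. The largest number of messages that can be sent with certainty is $\lfloor p/\lambda_1\rfloor$, apart from an explicit exceptional case in which it may be smaller by one. The constant $180$ cannot be replaced by a number below $2$. We also find the optimal unambiguous and minimum-error success probabilities for every alphabet size $K\le pq$ with $K\not\equiv1\pmod p$. The results apply to $N$ non-symmetric pairs for all large $N$.
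\keywords{Probabilistic dense coding; Deterministic dense coding; Non-symmetric Hilbert space}
\pacs{03.67.-a, 03.67.Hk, 89.70.+c}
\end{abstract}
\maketitle

Dense coding \cite{BW} uses shared entanglement to increase the classical information carried by a quantum system. For non-maximally entangled states, Hao {\it et al}. \cite{Hao} and Pati {\it et al}. \cite{Pati} gave probabilistic schemes. Fan and Zhang \cite{FZ} treated $N$ non-symmetric pairs, in which the sender's particles have the larger dimension. In their scheme she concentrates each pair and reports the outcomes over an extra classical channel. Mozes {\it et al}. \cite{MOR} asked how many messages can be sent with certainty and with no such channel. Wu {\it et al}. \cite{WCSG} proved the upper bound $p/\lambda_1$, and asked whether isometric encoding is optimal. Later work found cases in which this bound fails to be attained \cite{Ji,Bourdon,BC}, and attained it for special families of states \cite{Bourdon}. Optimal success probabilities were found for the full alphabet \cite{WCSG,Feng}, and the capacity with vanishing error is known \cite{Haus}. To our knowledge, no formula valid for arbitrary Schmidt coefficients has been available for the deterministic optimum, or for the probabilistic optima at intermediate alphabet sizes. Here we obtain such formulas when the channel is sufficiently non-symmetric.

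We begin with the setting. Alice and Bob share
\begin{equation}
\ket{\Phi_\lambda}=\sum_{j=1}^{q}\sqrt{\lambda_j}\,\ket{j}\ket{j},\qquad \lambda_1\ge\dots\ge\lambda_q>0,\qquad\sum_j\lambda_j=1 .
\end{equation}
To send message $k\in\{1,\dots,K\}$, Alice applies any quantum operation with a $p$-dimensional output and transmits the output. Bob then holds a state $\omega_k$ on $\mathbb C^p\otimes\mathbb C^q$ whose second marginal is $\rho={\rm diag}(\lambda_j)$. Let $K_{\max}$ be the largest $K$ for which the $\omega_k$ can be mutually orthogonal. Orthogonality implies $\sum_k\omega_k\le I$, and a partial trace gives the bound of Ref.~\cite{WCSG},
\begin{equation}\label{bound}
K_{\max}\le K_0:=\lfloor p/\lambda_1\rfloor .
\end{equation}
Conversely, every unit vector with marginal $\rho$ equals $(V\otimes I)\ket{\Phi_\lambda}$ for an isometry $V$. So $K$ orthonormal vectors with marginal $\rho$ give an \emph{isometric code} with $K$ messages.

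The idea of our scheme can be seen with four particles. Take two qutrit--qubit pairs with squared Schmidt coefficients $(\frac23,\frac13)$ and $(\frac34,\frac14)$. Then $p=9$, $q=4$, $\lambda=(\frac12,\frac14,\frac16,\frac1{12})$ and $K_0=18$. Table~\ref{tab} lists $18$ orthonormal vectors in three groups. Within a group, no basis state of Alice occurs twice. Hence the six combinations $6^{-1/2}\sum_{r}e^{2\pi \mathrm{i}kr/6}v_r$ of a group all have the diagonal marginal $\frac16(3,\frac32,1,\frac12)=\lambda$. This gives $18$ messages, which is optimal. Coding on each pair separately gives at most $4\times3=12$, by Eq.~(\ref{bound}) and the Proposition below.

\begin{table}[h]
\caption{An optimal code for two pairs. In $\ket{a,j}$, $a$ labels Alice's basis and $j$ labels Bob's.}\label{tab}
\begin{tabular}{c|cccccc}\hline\hline
Group&$v_1$&$v_2$&$v_3$&$v_4$&$v_5$&$v_6$\\ \hline
1&$\ket{0,1}$&$\ket{1,1}$&$\ket{2,1}$&$\ket{3,2}$&$\ket{4,3}$&$(\ket{5,2}+\ket{6,4})/\sqrt2$\\
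2&$\ket{3,1}$&$\ket{4,1}$&$\ket{5,1}$&$\ket{6,2}$&$\ket{7,3}$&$(\ket{8,2}+\ket{0,4})/\sqrt2$\\
3&$\ket{6,1}$&$\ket{7,1}$&$\ket{8,1}$&$\ket{0,2}$&$\ket{1,3}$&$(\ket{2,2}+\ket{3,4})/\sqrt2$\\ \hline\hline
\end{tabular}
\end{table}

We now pass to arbitrary states. Call an integer $K$ \emph{exceptional} if
\begin{equation}\label{exc}
K=np+1\ \text{ for an integer } n\ge1,\qquad\text{and}\qquad K\sum_{j>n}\lambda_j<2 .
\end{equation}

\medskip\noindent{\bf Theorem 1.} \emph{Let $p\ge180q$. If $K_0$ is not exceptional, then $K_{\max}=K_0$, and an isometric code attains this value. If $K_0$ is exceptional, there is an isometric code with $K_0-1$ messages, so $K_{\max}\in\{K_0-1,K_0\}$.}
\medskip

The proof builds a table like Table~\ref{tab}, but postpones the choice of Alice's labels. A \emph{cell} is a formal orthonormal basis vector that carries a \emph{column} $j\in\{1,\dots,q\}$. The cells are partitioned into \emph{blocks}. In the span of each block we choose some orthonormal vectors and give them to distinct \emph{groups}. A group \emph{touches} every cell of each block from which it receives a vector. The \emph{mass} of a group in column $j$ is the total squared amplitude of its vectors on the cells of that column. Two distinct cells \emph{conflict} if they have the same column or are touched by a common group.

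\medskip\noindent{\bf Lemma.} \emph{Let $K_i$ be positive integers, and let group $i$ have mass $K_i\lambda_j$ in every column $j$. Suppose that each cell can be assigned one of $p$ rows so that conflicting cells get different rows. Then there is an isometric code with $\sum_iK_i$ messages.}

\smallskip\noindent\emph{Proof.} Identify the cell in row $a$ and column $j$ with $\ket{a,j}$. Distinct cells give distinct basis states, so all the chosen vectors are orthonormal. Group $i$ has total mass $K_i$, and therefore has $K_i$ vectors $v_r$. Replace them by their Fourier combinations $K_i^{-1/2}\sum_re^{2\pi \mathrm{i}kr/K_i}v_r$. The cells touched by the group lie in distinct rows, so each combination has a diagonal marginal. The $v_r$ come from distinct blocks, so the $j$th diagonal entry is $K_i\lambda_j/K_i=\lambda_j$. $\square$
\medskip

We use two classical results. By Horn's theorem \cite{Horn}, any numbers in $[0,1]$ with integer sum $h$ form the diagonal of an orthogonal projector of rank $h$. By Hall's theorem \cite{Hall}, a finite family of sets has distinct representatives if the union of any $s$ of the sets has at least $s$ elements. The cutting of intervals at the integers, used repeatedly below, is adapted from the ``spectral tetris'' construction of tight frames \cite{Tetris}.

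\medskip\noindent\emph{Proof of Theorem 1.} Let $K=K_0$ if $K_0$ is not exceptional, and $K=K_0-1$ otherwise. In both cases $K$ is not exceptional. Put $x_j=K\lambda_j$. Then $p-2<x_1\le p$ and $p/2\le K\le pq$.

Call column $j$ \emph{heavy} if $x_j\ge p/2$, and \emph{light} otherwise. The heavy columns are $1,\dots,m$ for some $m\ge1$. Put
\begin{equation}
T=\sum_{j>m}x_j,\qquad \epsilon=T/K,\qquad \tau_j=x_j/T\ \ (j>m),\qquad \delta_j=p-x_j\ \ (j\le m).
\end{equation}
We have $\delta_j\ge0$ and
\begin{equation}\label{def}
\sum_{j\le m}\delta_j=mp-K+T .
\end{equation}
If $T<2$, then $K<mp+2$. Since $K$ is not exceptional, it follows that $K\le mp$. Thus
\begin{equation}\label{small}
T<2\quad\Longrightarrow\quad\sum_{j\le m}\delta_j\ge T .
\end{equation}
We use $R=12q$ groups, with sizes $K_i\in\{\lfloor K/R\rfloor,\lceil K/R\rceil\}$ summing to $K$. Write $\kappa=K/R+1$, so that $K_i\le\kappa\le p/12+1$. For every heavy column,
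\begin{equation}\label{heavy}
K_i\lambda_j\ge \frac{x_j}{R}-1\ge\frac{p}{24q}-1>6 .
\end{equation}

\emph{Firstly, we give each group its mass in the light columns.} Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_R$ of lengths $K_i\epsilon$. We say that group $i$ \emph{meets} an interval if $I_i$ overlaps it in positive length. Next cut $[0,T]$ into \emph{pieces}, as follows.

If $T\ge2$, cut at the integers. A unit piece is \emph{private} if it lies inside one $I_i$, and \emph{shared} otherwise. The last piece $[\lfloor T\rfloor,T]$, which may have length zero, is \emph{terminal}. To it we attach the numbers $\gamma_j=\{\delta_j\}$, $j\le m$, where braces denote the fractional part.

If $T<2$, use just two terminal pieces, $[0,T/2]$ and $[T/2,T]$. To the first we attach numbers $0\le\gamma'_j\le\delta_j$ with sum $T/2$, which exist by Eq.~(\ref{small}). To the second we attach the numbers $\{\delta_j-\gamma'_j\}$.

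In both cases a terminal piece has length $w<1$, and its numbers satisfy $0\le\gamma_j<1$. By Eq.~(\ref{def}) they also satisfy $\sum_j\gamma_j\equiv w\pmod1$. Let $\Gamma_j$ be the sum of $\gamma_j$ over the terminal pieces. Then $\delta_j-\Gamma_j$ is a non-negative integer, so
\begin{equation}\label{cap}
x_j+\Gamma_j\ \text{ is an integer not exceeding } p\qquad(j\le m).
\end{equation}

Suppose $I_i$ contains $n_i>0$ private pieces. Divide $[0,n_i]$ into consecutive intervals of lengths $n_i\tau_j$, $j>m$. For each of its $n_i$ unit intervals with integer endpoints, create a \emph{private block}. This block has one cell in each column whose interval overlaps the unit interval in positive length. Its only vector has the square roots of the overlaps as amplitudes, and goes to group $i$. The group thus gains mass $n_i\tau_j$ in column $j$. It uses at most $n_i+q-m$ private cells, of which at most $n_i\tau_j+2$ are in column $j$.

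For each shared or terminal piece $J$, of length $w$, we create a \emph{wide block}. It has one cell $c_j$ in each light column, and we put $t=\sum_{j>m}\sqrt{\tau_j}\,c_j$. We define a projector $\Pi$, of rank $h$, with $\bra t\Pi\ket t=w$:
\begin{itemize}
\item If $J$ is shared, let $\Pi=\ket t\bra t$, so that $h=1$.
\item If $J$ is terminal, add one cell $c_j$ in each heavy column. By Horn's theorem, choose $\Pi$ on the span of $t,c_1,\dots,c_m$ with diagonal $(w,1-\gamma_1,\dots,1-\gamma_m)$. Its rank $h=w+m-\sum_j\gamma_j$ is an integer with $1\le h\le m$. (If $T=0$ there are no light columns, $w=0$, and $t$ is omitted.)
\end{itemize}
The participants of the block are the groups that meet $J$. If there are fewer than $h$ of them, add arbitrary groups to bring their number to $h$. Let $s\ge h$ be the number of participants, and let $w_i=|I_i\cap J|$, so that $\sum_iw_i=w$.

Add $s-h$ \emph{extra cells} in column $1$. Together with the range of $\Pi$ they span an $s$-dimensional space. This space contains $\Pi t$, whose squared norm is $w$. It therefore has an orthonormal basis $(v_i)$, indexed by the participants, with
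\begin{equation}
|\langle v_i|t\rangle|^2=|\bra{v_i}\Pi\ket t|^2=w_i .
\end{equation}
Give $v_i$ to group $i$. The component of $v_i$ on the light cells is a multiple of $t$, so the group gains mass $w_i\tau_j$ in each light column $j$.

Summing over all pieces, group $i$ now has mass $|I_i|\tau_j=K_i\lambda_j$ in every light column, as required. A group meets at most two shared pieces, so it takes part in at most three wide blocks. Its mass in any heavy column is therefore at most $3$. Moreover, for $j\le m$,
\begin{equation}\label{inv}
\text{total mass of all groups in column }j=(\text{number of cells in column }j)-\Gamma_j .
\end{equation}

\emph{Secondly, we complete the heavy columns, in the order $j=m,m-1,\dots,1$.} Let $y_i$ be the mass that group $i$ still lacks in column $j$. The treatment of column $j+1$ will have added at most $2$ to its mass in column $j$. Hence $y_i>6-3-2=1$ by Eq.~(\ref{heavy}). The sum $Y=\sum_iy_i$ is an integer by Eqs.~(\ref{cap}) and (\ref{inv}).

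Divide $[0,Y]$ into consecutive intervals of lengths $y_i$, and cut it at the integers. If a unit interval lies inside the $i$th interval, create one cell in column $j$ and give it, as a block by itself, to group $i$. We call such a cell a \emph{single}. Any other unit interval overlaps exactly two of the intervals, in lengths $u$ and $1-u$. For it we create a \emph{pair block}, with a cell $c$ in column $j$ and a cell $c'$ in column $j-1$. The two groups receive, respectively,
\begin{equation}
\sqrt u\,c+\sqrt{1-u}\,c'\qquad\text{and}\qquad\sqrt{1-u}\,c-\sqrt u\,c' .
\end{equation}
This supplies exactly the missing masses in column $j$ and preserves Eq.~(\ref{inv}). At most $R-1$ pair blocks are created. Each group takes part in at most two of them, so it gains at most $2$ in column $j-1$, as claimed.

When we reach $j=1$, all other columns are complete. Then $y_i$ equals $K_i$ minus the number of vectors that group $i$ already holds. This is an integer, so only singles are created and no column $0$ is needed. Every group now has mass $K_i\lambda_j$ in every column. By Eqs.~(\ref{cap}) and (\ref{inv}), each heavy column contains $x_j+\Gamma_j\le p$ cells.

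\emph{Thirdly, we assign rows to all cells except the singles.} A piece met by $s$ groups contains in its interior $s-1$ of the $R-1$ boundary points between the $I_i$. So there are at most $R-1$ shared pieces, and at most $R-1$ extra cells altogether. Apart from its extra cells, a wide block has at most $q$ cells. These facts give the following counts.
\begin{enumerate}
\item[(a)] Every column has at most $R+1\le13q$ wide cells.
\item[(b)] A heavy column has at most $2R=24q$ cells that are not singles. For column $1$ the count is $(R+1)+(R-1)$, and for the others it is $2+2(R-1)$.
\item[(c)] A light column has at most $(x_j+2R)+(R+1)<p/2+37q$ cells.
\item[(d)] A group touches at most $3q+R$ wide cells and at most $4(m-1)$ pair cells, hence at most $19q$ cells of these two kinds.
\item[(e)] Group $i$ has at most $K_i(1-\epsilon)$ singles and at most $K_i\epsilon+q-m$ private cells. With (d), it touches at most $K_i+R+7q-4\le\alpha$ cells in all, where $\alpha=p/12+19q$.
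\end{enumerate}

Sort the wide blocks into at most four classes. The shared pieces inside $[0,T/2]$ form one class, and those inside $[T/2,T]$ form another. Each remaining wide block forms a class by itself. There are at most two such blocks, namely the terminal ones and a shared piece with $T/2$ in its interior. We claim that
\begin{equation}\label{load}
\sum_{i\ \text{taking part in a given class}}K_i\le K/2+2\kappa .
\end{equation}
Indeed, the pieces of a class lie in an interval of length at most $T/2$. All but two of the groups meeting that interval have $I_i$ inside it, which gives the bound. The only other case is a terminal block whose participants were enlarged. It has at most $q$ participants, and $q\kappa=K/12+q\le K/2$.

Give each class its own set of $\lfloor p/4\rfloor\ge45q$ rows, and assign rows from this set to its cells one at a time. A shared block has groups in common with at most two other shared blocks. So a wide cell conflicts with at most $13q+(3q+R)=28q$ cells of its class, and a row is always available.

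Next place the pair cells one at a time, using all $p$ rows. By (b) and (d), each conflicts with at most $24q+2\cdot19q<p$ cells already placed. Then place the private cells. By (c) and (e), each conflicts with fewer than $7p/12+56q<p$ cells. Again a row is always available.

\emph{Finally, we place the singles, one heavy column at a time.} In column $j$, call a row \emph{free} if it holds no cell of that column yet. The number $F$ of free rows is at least the number of singles in the column, because the column has at most $p$ cells. Also $F\ge p-24q$ by (b). A free row is \emph{admissible} for a single if its group touches no cell already placed in that row. By (e), every single has at least
\begin{equation}\label{adm}
F-\alpha\ge \tfrac{11}{12}p-43q
\end{equation}
admissible rows.

Now fix a free row. Its wide cells belong to one class. It holds at most $q-1$ other cells, each touched by at most two groups. By Eq.~(\ref{load}), the groups touching cells in this row have total size at most $K/2+2q\kappa$. Group $i$ has at most $K_i\lambda_j$ singles in column $j$. So the number of singles for which the row is not admissible is at most
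\begin{equation}\label{inadm}
\lambda_j(K/2+2q\kappa)\le\tfrac23p+2q\le\tfrac{11}{12}p-43q ,
\end{equation}
where the last inequality is the hypothesis $p\ge180q$.

Let $X$ be a non-empty set of singles in column $j$. If every free row is admissible for some member of $X$, then $X$ has $F\ge|X|$ admissible rows. Otherwise some free row is admissible for no member. Then $|X|$ is bounded by Eq.~(\ref{inadm}), and Eq.~(\ref{adm}) shows that a single member already has at least $|X|$ admissible rows. By Hall's theorem the singles can be given distinct admissible rows.

All conflicting cells now have different rows. The Lemma gives an isometric code with $K$ messages, and Eq.~(\ref{bound}) completes the proof. $\square$
\medskip

Both the exceptional case and a condition on $p/q$ are needed in Theorem 1, as the next result shows. For $r=1$, the corresponding statement for $d\times d$ systems is due to Beran and Cohen \cite{BC}, and to Bourdon {\it et al}. \cite{Bourdon} when $m=1$. The observation that saturation forces pure states is also from Ref.~\cite{BC}.

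\medskip\noindent{\bf Proposition.} \emph{Let $q=m+1\ge2$ and $K=mp+r$ with $1\le r\le p$. Let $\lambda_1=\dots=\lambda_m=p/K$ and $\lambda_q=r/K$, so that $K_0=K$. If $K_{\max}=K$, then $m/p+1/r\le1$.}

\smallskip\noindent\emph{Proof.} Let $S=\sum_k\omega_k\le I$ and $Q=I\otimes\sum_{j\le m}\ket j\bra j$. Since $\Tr(SQ)=mp=\Tr Q$, we have $SQ=Q$. If some $\omega_k$ were mixed, its support would be spanned by eigenvectors of $S$ with eigenvalues below $1$. It would then be orthogonal to the range of $Q$, contrary to $\Tr(\omega_kQ)=m\lambda_1>0$. So every $\omega_k$ is pure, and comes from an isometry $V_k$.

Hence $S=Q+P\otimes\ket q\bra q$, where $P$ is a projector of rank $r$. Take a unit vector $y$ in the range of $P$. Each $y\otimes\ket j$ lies in the range of $S$, so $\lambda_j\sum_k|\bra yV_k\ket j|^2=1$. Therefore
\begin{equation}
K\Big(\frac mp+\frac1r\Big)=\sum_j\frac1{\lambda_j}=\sum_k\|V_k^\dagger y\|^2\le K .\qquad\square
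\end{equation}

For $r=1$ the inequality fails for every $p$, so the value $K_0-1$ does occur in Theorem 1. For $r=2$ the number $K_0$ is not exceptional, yet it cannot be attained when $p<2q-2$. Thus the best constant in Theorem 1 lies between $2$ and $180$.

We next consider probabilistic coding, where $K$ may exceed $K_{\max}$. Let $E_k$ be the element of Bob's measurement that announces message $k$. In unambiguous coding he may declare failure, but $\Tr(E_k\omega_{k'})=0$ for $k\ne k'$. Let $P_{\rm u}(K)$ be the largest success probability that can be guaranteed for every message under this condition. Let $P_{\rm e}(K)$ be the largest value of $K^{-1}\sum_k\Tr(E_k\omega_k)$ when errors are allowed. Both are optimized over all encodings and measurements.

\medskip\noindent{\bf Theorem 2.} \emph{Let $p\ge180q$, $K\le pq$ and $K\not\equiv1\pmod p$. Then}
\begin{align}
P_{\rm u}(K)&=\min_{0\le l<K/p}\ \frac{K}{K-lp}\sum_{j>l}\lambda_j ,\label{Pu}\\
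P_{\rm e}(K)&=\Big(\sum_j\sqrt{\lambda_j\sigma_j}\Big)^2,\qquad\sigma_j=\min\{p/K,\ c\lambda_j\},\label{Pe}
\end{align}
\emph{where $l$ is an integer and $c>0$ is chosen so that $\sum_j\sigma_j=1$. If $K\equiv1\pmod p$, each optimum lies between the values of its formula at $K+1$ and at $K$.}

\smallskip\noindent\emph{Proof.} Let $K\not\equiv1\pmod p$. By Theorem 1, every positive probability vector $\nu$ of length $q$ with $\max_j\nu_j\le p/K$ admits an isometric code $V_1,\dots,V_K$ for $\ket{\Phi_\nu}$.

Let $\eta>0$ be the right side of Eq.~(\ref{Pu}), and put $\mu_j=\min\{\lambda_j,\eta p/K\}$. Then
\begin{equation}
Z:=\sum_j\mu_j=\min_{0\le l\le q}\Big(\frac{l\eta p}{K}+\sum_{j>l}\lambda_j\Big)\ge\eta .
\end{equation}
Here the terms with $l<K/p$ are at least $\eta$ by the definition of $\eta$, and the others are so trivially. Hence $\nu=\mu/Z$ has entries at most $p/K$. Alice applies $V_k$ from the code for $\nu$. Bob applies the filter ${\rm diag}(\sqrt{\mu_j/\lambda_j})$ to his own system. With probability $Z\ge\eta$ it succeeds and leaves the orthonormal states $(V_k\otimes I)\ket{\Phi_\nu}$, which he distinguishes.

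For Eq.~(\ref{Pe}), Alice uses the code for $\nu=\sigma$. Bob measures in a basis containing the vectors $(V_k\otimes I)\ket{\Phi_\sigma}$. Every message is decoded with probability at least $|\langle\Phi_\sigma|\Phi_\lambda\rangle|^2$, which is the stated value.

We prove the upper bounds for every $K\le pq$. Put $Q_j=I\otimes\ket j\bra j$ and $P_k=\Tr(E_k\omega_k)$. In the unambiguous case let $M=(\sqrt{\omega_1}\ \cdots\ \sqrt{\omega_K})$, so that $MM^\dagger=\sum_k\omega_k$. Since $E_k\sqrt{\omega_{k'}}=0$ for $k\neq k'$,
\begin{equation}
M^\dagger M\ge M^\dagger\Big(\sum_kE_k\Big)M=\bigoplus_k\sqrt{\omega_k}E_k\sqrt{\omega_k}=:D .
\end{equation}
The projector $\sum_{j\le l}Q_j$ has rank $lp$. So $K\sum_{j>l}\lambda_j=\sum_{j>l}\Tr(MM^\dagger Q_j)$ is at least the sum of the eigenvalues of $MM^\dagger$ other than its $lp$ largest. By monotonicity of eigenvalues, this is at least the corresponding sum for $D$. Removing $lp$ eigenvalues of $D$ leaves at least $K-lp$ of its diagonal blocks intact, and block $k$ has trace $P_k$. Thus $K\sum_{j>l}\lambda_j\ge(K-lp)\min_kP_k$, as required.

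When errors are allowed, put $s_{kj}=\Tr(Q_jE_k\omega_kE_k)/P_k$, with $s_{kj}=0$ if $P_k=0$. From $E_k^2\le E_k$ we get $\sum_js_{kj}\le1$. From $E_k\omega_kE_k\le P_kE_k$ we get $\sum_ks_{kj}\le\Tr Q_j=p$. The Cauchy--Schwarz inequality gives
\begin{equation}
P_k=\sum_j\Tr\big(\sqrt{\omega_k}\,Q_jE_k\sqrt{\omega_k}\big)\le\sum_j\sqrt{\lambda_jP_ks_{kj}} .
\end{equation}
Hence $P_k\le f(s_k)^2$, where $f(s)=\sum_j\sqrt{\lambda_js_j}$. Let $\bar s=K^{-1}\sum_ks_k$. Expanding the square and using $K^{-1}\sum_k\sqrt{s_{kj}s_{kj'}}\le\sqrt{\bar s_j\bar s_{j'}}$, we obtain $K^{-1}\sum_kP_k\le f(\bar s)^2$.

The vector $\bar s$ satisfies $\bar s_j\le p/K$ and $\sum_j\bar s_j\le1$. The partial derivative $\partial_jf(\sigma)$ equals $1/(2\sqrt c)$ where $\sigma_j<p/K$, and is at least this large where $\sigma_j=p/K$. By concavity,
\begin{equation}
f(\bar s)\le f(\sigma)+\frac1{2\sqrt c}\sum_j(\bar s_j-\sigma_j)\le f(\sigma).
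\end{equation}
This proves the upper bound in Eq.~(\ref{Pe}). If $K\equiv1\pmod p$, then $K+1\le pq$, and we use the schemes for $K+1$ with one message deleted. $\square$
\medskip

We return to $N$ pairs, with Alice's particles of dimension $p_0$ and Bob's of dimension $q_0<p_0$. Then $p=p_0^N$ and $q\le q_0^N$. Let $\Lambda_k$ be the largest squared Schmidt coefficient of pair $k$. Let $g$ be the largest ratio of two non-zero squared Schmidt coefficients of the same pair.

\medskip\noindent{\bf Corollary.} \emph{If $(p_0/q_0)^N\ge180$ and $p_0^N\ge2g+1$, then}
\begin{equation}\label{pairs}
K_{\max}=\Big\lfloor\,\prod_{k=1}^N\frac{p_0}{\Lambda_k}\Big\rfloor .
\end{equation}

\smallskip\noindent\emph{Proof.} Suppose that $K_0=np+1$ is exceptional, and put $x_j=K_0\lambda_j\le p$. Then $n<q$, $x_{n+1}<2$ and $\sum_{j\le n}x_j>np-1$. So $x_n>p-1$, and $\lambda_n/\lambda_{n+1}>(p-1)/2\ge g$. On the other hand, $\lambda_n$ is a product of one coefficient from each pair, and it is not the smallest such product. Lowering one factor gives a coefficient in $[\lambda_n/g,\lambda_n)$, so $\lambda_{n+1}\ge\lambda_n/g$. This is a contradiction, and Theorem 1 applies. $\square$
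\medskip

For qutrit--qubit pairs, the first condition holds for all $N\ge13$.

We can now compare the average information with that of Ref.~\cite{FZ}. Take identical pairs with squared Schmidt coefficients $a_1\ge\dots\ge a_{q_0}>0$, and put $a_{q_0+1}=0$. That scheme uses $N\log_2q_0$ bits of side communication and delivers
\begin{equation}
I_{\rm ave}=N\Big[\log_2p_0+\sum_{l=1}^{q_0}l(a_l-a_{l+1})\log_2l\Big]
\end{equation}
bits on average. After the side communication is subtracted, at most $N\log_2p_0$ bits remain. Equation~(\ref{pairs}) gives, up to rounding, $N\log_2(p_0/a_1)$ bits with certainty and with no side communication.

If heralded failure is allowed, we exceed $I_{\rm ave}$ even without this subtraction. The vector $a$ is a mixture of uniform distributions on $l$ points, with weights $l(a_l-a_{l+1})$. So $I_{\rm ave}/N<\log_2p_0+H(a)$ unless $a$ is uniform, where $H$ is the Shannon entropy. Fix a rate strictly between these two numbers, and let $K$ grow at that rate with $K\not\equiv1\pmod p$. Equation~(\ref{Pu}) gives $P_{\rm u}(K)\ge\sum_{j>K/p}\lambda_j$, which tends to $1$ by the law of large numbers. Hence $P_{\rm u}(K)\log_2K>I_{\rm ave}$ for all large $N$. The limiting rate $\log_2p_0+H(a)$ is the known capacity \cite{Haus}; the new information is the exact optimum at finite $N$.

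Compared with Refs.~\cite{MOR,WCSG,Bourdon,BC}, which give bounds, numerical phase diagrams and codes for special states, Theorem 1 covers every state of Schmidt rank at most $p/180$. In this range it also answers the question of Ref.~\cite{WCSG} for deterministic coding: isometric encoding is optimal outside the exceptional case, and loses at most one message in it. Compared with Refs.~\cite{WCSG,Feng}, Theorem 2 extends the full-alphabet values $P_{\rm u}=q\lambda_q$ and $P_{\rm e}=(\sum_j\sqrt{\lambda_j})^2/q$ to smaller alphabets. The idea of letting Bob do the filtering is taken from those works. Equation~(\ref{Pu}) has the form of Vidal's probability \cite{Vidal} of conversion to a maximally entangled state, evaluated at a rank $K/p$ that need not be an integer. In conclusion, for $p\ge180q$ the deterministic capacity is fixed to within one message by the largest Schmidt coefficient alone. The exact value in the exceptional case, and the best constant between $2$ and $180$, remain open.

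\end{document}
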